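\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\End}{\opn{End}}
\newcommand{\MCM}{\opn{MCM}}
\newcommand{\sMCM}{\underline{\mathsf{MCM}}}
\newcommand{\add}{\opn{add}}
\newcommand{\proj}{\opn{proj}}
\newcommand{\fgmod}{\opn{mod}}
\newcommand{\rad}{\opn{rad}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
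\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}

\begin{document}

\title[Relative singularity categories without dg algebras]{Relative singularity categories of Auslander resolutions:\\ a proof without dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalck and Yang proved that, for a complete Gorenstein singularity of finite Cohen--Macaulay type, the classical singularity category and the relative singularity category of the Auslander algebra determine each other. We give a short proof of their theorem which uses no dg algebras, $A_\infty$-algebras or recollements. From the Auslander--Reiten triangles we build an ordinary additive category, by forcing each mesh relation to factor through a new object. This category maps to the Cohen--Macaulay modules over each ring with the given singularity category. The five lemma and Nakayama's lemma show that the induced functors between quotients of homotopy categories are equivalences.

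\noindent\textbf{Keywords}: singularity category, relative singularity category, Auslander algebra, mesh relation, Verdier quotient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularity category of Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov} is what remains of the bounded derived category of a ring once the perfect complexes are set to zero. The perfect complexes also embed into the derived category of any non-commutative resolution. The quotient by this embedding is the relative singularity category of Burban and Kalck \cite{BK}.

Kalck and Yang \cite{KY1} showed that the relative category determines the classical one, and that the converse holds for Auslander resolutions. For the converse they describe the relative category by a dg algebra and compute that algebra by $A_\infty$ Koszul duality. The purpose of this article is to prove the same theorem using only complexes over additive categories.

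\subsection{Setup}
We fix an algebraically closed field $k$ of any characteristic. Categories, functors and equivalences are $k$-linear, as in \cite{KY1,KY2}, and morphisms are composed like functions.

Let $R$ be a commutative complete local Gorenstein $k$-algebra with residue field $k$. Its maximal Cohen--Macaulay modules form a Frobenius category $\MCM(R)$. By Buchweitz's theorem \cite{Buchweitz}, the stable category is triangle equivalent to the \emph{classical singularity category}:
\begin{equation}\label{e:buchweitz}
\sMCM(R)\;\cong\;\cd_{sg}(R):=\cd^b(\fgmod R)/K^b(\proj R).
\end{equation}
Let $W\in\MCM(R)$ have $R$ as a direct summand. If $A=\End_R(W)$ has finite global dimension, it is called a \emph{non-commutative resolution} of $R$. The functor $\Hom_R(W,-)$ embeds $K^b(\proj R)$ into $\cd^b(\fgmod A)$.

\begin{definition}
The \emph{relative singularity category} of $A$ is
\[
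\Delta_R(A)=\cd^b(\fgmod A)/K^b(\proj R).
\]
\end{definition}

We call $R$ \emph{$\MCM$-finite} if $\MCM(R)$ has finitely many indecomposables up to isomorphism. Taking their direct sum for $W$ gives the \emph{Auslander algebra}. In this case Auslander \cite[Theorem A.1, Corollary A.2]{Auslander} proved that $A$ has finite global dimension and that $R$ has an isolated singularity. In particular, $\sMCM(R)$ is Hom-finite. We write $\tau$ for its Auslander--Reiten translation.

\subsection{Main result}
We prove the main theorem of \cite{KY1} in its full form.

\begin{theorem}[Kalck--Yang]\label{t:main}
Let $R$ and $R'$ be $\MCM$-finite algebras as above, with Auslander algebras $A$ and $A'$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] There is an equivalence of additive categories $\Phi\colon\sMCM(R)\to\sMCM(R')$ with $\Phi\tau Y\cong\tau\Phi Y$ for all indecomposable objects $Y$.
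\item[(b)] $\sMCM(R)$ and $\sMCM(R')$ are triangle equivalent.
\item[(c)] $\Delta_R(A)$ and $\Delta_{R'}(A')$ are triangle equivalent.
\end{itemize}
Moreover, {\rm(c)} implies {\rm(b)}, and hence {\rm(a)}, for any non-commutative resolutions $A$ and $A'$ of isolated Gorenstein singularities $R$ and $R'$, which need not be $\MCM$-finite.
\end{theorem}

\subsection{Idea of the proof}
The difficult implication is (a)$\Rightarrow$(c), because $\Phi$ does not come with a functor between complexes of modules. We therefore construct an additive category $\cc$ with functors to both sides,
\[
\MCM(R)\longleftarrow\cc\longrightarrow\MCM(R').
\]
Start with the complete path category of the stable Auslander--Reiten quiver, without any relations. A mesh relation need not vanish in $\MCM(R)$, but it factors through a projective module. So for each mesh relation we adjoin a new object $p_i$ and a factorisation of the relation through $p_i$. This defines $\cc$.

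Each mesh now gives a three-term complex over $\cc$, which resolves a simple functor because a non-trivial path has a unique last arrow. Up to projective modules, our functors send these complexes to Auslander--Reiten sequences, which also resolve simple functors. By a version of Nakayama's lemma, this forces both induced functors
\[
\Delta_R(A)\longleftarrow K^b(\cc)/K^b(\cp)\longrightarrow\Delta_{R'}(A')
\]
to be equivalences. Here $\cp$ consists of the direct sums of the $p_i$.

\begin{example}
Take $R=\mathbb C[x]/(x^2)$ and $R'=\mathbb C[[x,y,z]]/(x^2+yz)$, the first example in \cite{KY1}. The quiver has one vertex and no arrows. So $\cc$ is generated by $u\colon x_1\to p_1$ and $v\colon p_1\to x_1$ subject to $vu=0$, that is, $\cc\cong\fgmod R$. The equivalence $\Delta_R(A)\cong\Delta_{R'}(A')$ is induced by the additive functor $\fgmod R\to\MCM(R')$ which sends
\[
0\to\mathbb C\to R\to\mathbb C\to0\qquad\text{to}\qquad 0\to(x,y)\to R'^{\,2}\to(x,y)\to0.
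\]
\end{example}

\subsection{Contents}
Section \ref{s:nakayama} contains the Nakayama lemma and Section \ref{s:model} the construction of $\cc$. The two are combined in Section \ref{s:frobenius}. In Section \ref{s:gorenstein} we recover $\cd_{sg}(R)$ from $\Delta_R(A)$ and deduce Theorem \ref{t:main}. Section \ref{s:related} compares the proof with earlier work. Apart from the theorems of Buchweitz and Auslander quoted above, we use only standard facts on Verdier quotients, Frobenius categories and Auslander--Reiten triangles. No result of \cite{KY1} is used.

\section{Verdier quotients and a Nakayama lemma}\label{s:nakayama}

\subsection{Quotients of homotopy categories}
Let $\cu$ be a triangulated subcategory of a triangulated category $\ck$. We recall three consequences of the calculus of fractions, see \cite[Section II.2]{Verdier} and \cite[Section 10.2]{KS}.
\begin{itemize}
\item[(V1)] A morphism of $\ck$ vanishes in $\ck/\cu$ if and only if it factors through an object of $\cu$.
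\item[(V2)] If $\Hom_\ck(\cu,C)=0$, then $\Hom_\ck(Z,C)\to\Hom_{\ck/\cu}(Z,C)$ is bijective for all $Z$.
\item[(V3)] Let $\ck'\subseteq\ck$ be a full triangulated subcategory. If every object of $\ck$ receives a morphism from an object of $\ck'$ with cone in $\cu$, then $\ck'/(\ck'\cap\cu)\to\ck/\cu$ is an equivalence.
\end{itemize}

For an additive category $\ca$ and a full additive subcategory $\cp$, put
\[
\Delta(\ca,\cp)=K^b(\ca)/K^b(\cp).
\]
Objects of $\ca$ are regarded as complexes in degree $0$. The functor $\ca\to\Delta(\ca,\cp)$ kills all morphisms which factor through $\cp$. A complex $C$ is \emph{$\cp$-acyclic} if the complex $\ca(P,C)$ is acyclic for all $P\in\cp$. We write $C^{\geq m}$ for the subcomplex formed by the terms of degree at least $m$.

\begin{lemma}\label{l:homs}
Let $\Delta=\Delta(\ca,\cp)$.
\begin{itemize}
\item[(a)] If $C\in K^b(\ca)$ is $\cp$-acyclic, then $\Hom_\Delta(Z,C[n])=\Hom_{K^b(\ca)}(Z,C[n])$ for all $Z$ and $n$. For $Z\in\ca$ this space is $H^n\ca(Z,C)$.
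\item[(b)] If $X,Y\in\ca$ and $n>0$, then $\Hom_\Delta(X,Y[n])=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Induction on the length of $P\in K^b(\cp)$ gives $\Hom_{K^b(\ca)}(P,C[n])=0$ for all $n$. Apply (V2).

(b) A morphism is a fraction $X\to Z\leftarrow Y[n]$, where $Z$ is the cone of a chain map $P\to Y[n]$ with $P\in K^b(\cp)$. The map $X\to Z$ factors through $Z^{\geq0}$, which lies in $K^b(\cp)$ because $n>0$.
\end{proof}

\subsection{A Nakayama lemma for triangle functors}
Let $F\colon\cd\to\cd'$ be a triangle functor and fix $X\in\cd$. For $Y\in\cd$ and $n\in\mathbb Z$, consider the map induced by $F$,
\[
\theta^n_Y\colon\ h^n(Y):=\Hom_\cd(X,Y[n])\longrightarrow \bar h^n(Y):=\Hom_{\cd'}(FX,FY[n]).
\]

\begin{lemma}\label{l:nakayama}
Suppose that $\cd$ contains triangles
\begin{equation}\label{e:triangles}
E\xrightarrow{\,g\,}X\to V\to E[1],\qquad V\to S\to T[2]\to V[1]
\end{equation}
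with $E,T\in\add X$, and that the following conditions hold.
\begin{itemize}
\item[(N1)] There is a subspace $\mathfrak n\subseteq\End_\cd(X)$ with $\mathfrak n^N=0$ for some $N$ and $g\in\mathfrak n\cdot\Hom_\cd(E,X)$.
\item[(N2)] $\theta^n_S$ is bijective for all $n$.
\item[(N3)] $\theta^n_X$ is bijective for all $n>0$.
\end{itemize}
Then $\theta^n_X$ is bijective for all $n$.
\end{lemma}

\begin{proof}
Let $L$ be an additive functor from $\cd$ to vector spaces. If $L(g)$ is surjective, then $L(X)=\mathfrak nL(X)$ by (N1), and so $L(X)=0$. We shall apply this to the functors $\cok\theta^n$ and $\ker\theta^n$.

We use descending induction on $n$, starting from (N3). Assume that $\theta^m_X$ is bijective for all $m>n$. The same then holds for $\theta^m_E$ and $\theta^m_T$. The two triangles give exact sequences
\begin{gather}
h^{n-1}(V)\xrightarrow{\partial}h^n(E)\xrightarrow{g}h^n(X)\to h^n(V)\to h^{n+1}(E),\label{e:les1}\\
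h^n(T)\to h^{n-1}(V)\to h^{n-1}(S)\to h^{n+1}(T)\to h^n(V)\to h^n(S)\to h^{n+2}(T),\label{e:les2}
\end{gather}
and $\theta$ maps them to the corresponding sequences for $\bar h$. By (N2) and the five lemma, applied to the last five terms of \eqref{e:les2}, the map $\theta^n_V$ is bijective.

\emph{Surjectivity.} Let $\bar x\in\bar h^n(X)$. Its image in $\bar h^n(V)$ has the form $\theta v$. As $\theta^{n+1}_E$ is injective, $v$ maps to zero in $h^{n+1}(E)$, so it is the image of some $x\in h^n(X)$. Then $\bar x-\theta x$ lies in the image of $g$. Thus $g$ induces a surjection $\cok\theta^n_E\to\cok\theta^n_X$, and therefore $\cok\theta^n_X=0$.

\emph{Injectivity.} We now know that $\theta^n_T$ is surjective. By the four lemma, applied to the first four terms of \eqref{e:les2}, so is $\theta^{n-1}_V$. Let $x\in\ker\theta^n_X$. As $\theta^n_V$ is injective, \eqref{e:les1} shows that $x=gy$ for some $y\in h^n(E)$. Since $g$ kills $\theta y$, we have $\theta y=\partial\theta w$ for some $w\in h^{n-1}(V)$. Then $y-\partial w$ lies in $\ker\theta^n_E$, and $g$ maps it to $x$. Thus $g$ induces a surjection $\ker\theta^n_E\to\ker\theta^n_X$, and therefore $\ker\theta^n_X=0$.
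\end{proof}

\section{Mesh data and their free models}\label{s:model}

\subsection{Mesh data}
Let $Q$ be a finite quiver with vertices $1,\dots,r$. Its complete path algebra $H$ consists of all formal series of paths. Let $e_i$ be the trivial paths, and let $J$ be the ideal of series of non-trivial paths. It lies in the Jacobson radical of $H$. The power $J^N$ has finite codimension and is generated, as a left ideal, by the finitely many paths of length $N$.

Let $\ch$ be the additive category whose objects are the finite direct sums of symbols $x_1,\dots,x_r$, where $\ch(x_j,x_i)=e_iHe_j$ is the space of series of paths from $j$ to $i$. Thus $X=x_1\oplus\dots\oplus x_r$ has endomorphism algebra $H$. Put
\[
E_i=\bigoplus_{\alpha\colon j\to i}x_j,\qquad g_i=(\alpha)_\alpha\colon E_i\to x_i,
\]
where $\alpha$ runs through the arrows ending in $i$. Every non-trivial path has a unique last arrow, so composition with $g_i$ is a bijection
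\begin{equation}\label{e:last}
\ch(x_j,E_i)\xrightarrow{\ \sim\ }e_iJe_j.
\end{equation}

We call a triangulated category \emph{finite} if it is Hom-finite and Krull--Schmidt and has finitely many indecomposables up to isomorphism.

\begin{definition}
A \emph{mesh datum} $(Q,f)$ is a finite quiver $Q$ together with a morphism $f_i\colon T_i\to E_i$ of $\ch$ for each vertex $i$. A \emph{realisation} of $(Q,f)$ in a finite triangulated category $\ct$ is a full functor $\pi\colon\ch\to\ct$ such that
\begin{itemize}
\item[(R1)] $\pi x_1,\dots,\pi x_r$ represent the isomorphism classes of indecomposables of $\ct$, each exactly once, and $\pi(J)\subseteq\rad\End_\ct(\pi X)$;
\item[(R2)] each sequence $\pi T_i\xrightarrow{\pi f_i}\pi E_i\xrightarrow{\pi g_i}\pi x_i$ extends to a triangle.
\end{itemize}
\end{definition}

For a realisation, put $\Lambda=\End_\ct(\pi X)$. The surjection $\pi\colon H\to\Lambda$ induces an isomorphism $H/J\cong k^r\cong\Lambda/\rad\Lambda$. Hence
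\begin{equation}\label{e:radical}
\pi(J)=\rad\Lambda\qquad\text{and}\qquad J^N\subseteq\ker(\pi\colon H\to\Lambda)\subseteq J\quad\text{for }N\gg0.
\end{equation}

In a finite triangulated category, each indecomposable $Y$ is the end of an Auslander--Reiten triangle $\tau Y\to B\to Y\to\tau Y[1]$, by \cite[Theorem 1.1]{Amiot} and \cite[Theorem I.2.4]{RV}. Here $\tau Y$ is indecomposable, and $B\to Y$ is the minimal right almost split morphism to $Y$, which is unique up to isomorphism \cite[Section I.4]{Happel}.

\begin{lemma}\label{l:common}
Let $\Phi\colon\ct\to\ct'$ be an additive equivalence of finite triangulated categories with $\Phi\tau Y\cong\tau\Phi Y$ for all indecomposable $Y$. Then there is a mesh datum which has realisations both in $\ct$ and in $\ct'$.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_r$ represent the indecomposables of $\ct$, and let $\Lambda$ be the endomorphism algebra of their direct sum. Choose Auslander--Reiten triangles
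\[
\tau M_i\to B_i\to M_i\to\tau M_i[1],
\]
and write each $B_i$ as a direct sum of copies of the $M_j$. For each summand $M_j$ of $B_i$, draw an arrow $\alpha\colon j\to i$ and let $\pi(\alpha)$ be the corresponding component of $B_i\to M_i$. These components lie in the nilpotent ideal $\rad\Lambda$, so they define a functor $\pi\colon\ch\to\ct$ satisfying (R1).

Every radical morphism to $M_i$ factors through $B_i\to M_i$. Hence $\Lambda=\pi(H)+\pi(J)\Lambda$, and iterating this equation gives $\Lambda=\pi(H)$. So $\pi$ is full, and we can lift $\tau M_i\to B_i$ to a morphism $f_i\colon T_i\to E_i$ of $\ch$. Then $\pi$ realises $(Q,f)$ in $\ct$.

The functor $\Phi\pi$ is full and satisfies (R1), so it remains to check (R2) for it. The morphism $\Phi\pi g_i$ is minimal right almost split, as this property involves only the additive structure. It therefore lies in a triangle
\[
\tau\Phi M_i\xrightarrow{\,f'\,}\Phi B_i\xrightarrow{\Phi\pi g_i}\Phi M_i\to\tau\Phi M_i[1].
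\]
It suffices to find an isomorphism $a\colon\Phi\tau M_i\to\tau\Phi M_i$ with $\Phi\pi f_i=f'a$. Both $f'$ and $\Phi\pi f_i$ are weak kernels of $\Phi\pi g_i$. So there are morphisms $a$ and $b$ with $\Phi\pi f_i=f'a$ and $f'=(\Phi\pi f_i)b$. If $f'\neq0$, the equation $f'=f'ab$ shows that $ab$ is not nilpotent. Then $ab$ is invertible, and so is $a$, since its source and target are indecomposable. If $f'=0$, then $\Phi\pi f_i=0$ too, and any isomorphism $\Phi\tau M_i\cong\tau\Phi M_i$ will do.
\end{proof}

\subsection{The free model}
Let $(Q,f)$ be a mesh datum. We adjoin to $\ch$ objects $p_1,\dots,p_r$ and morphisms
\begin{equation}\label{e:relation}
T_i\xrightarrow{\,u_i\,}p_i\xrightarrow{\,v_i\,}x_i\qquad\text{subject to}\qquad g_if_i+v_iu_i=0.
\end{equation}
Explicitly, we treat $u_i$ and $v_i$ as formal symbols and set, for $Y,Z\in\ch$,
\begin{align*}
\cc(Y,Z)&=\ch(Y,Z),&\cc(p_j,Z)&=\ch(x_j,Z)\,v_j,\\
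\cc(Y,p_i)&=u_i\,\ch(Y,T_i),&\cc(p_j,p_i)&=\delta_{ij}\,k1_{p_i}\oplus u_i\,\ch(x_j,T_i)\,v_j.
\end{align*}
To compose two morphisms, concatenate them and replace $v_iu_i$ by $-g_if_i$. This is associative because composition in $\ch$ is.

Adding finite direct sums, we obtain an additive category $\cc$, the \emph{free model} of $(Q,f)$. A functor on $\ch$ extends to $\cc$ as soon as images of the $p_i$, $u_i$ and $v_i$ satisfying \eqref{e:relation} are given. Let $\cp\subseteq\cc$ consist of the direct sums of copies of the $p_i$, and put
\[
\Delta(Q,f)=\Delta(\cc,\cp).
\]
By \eqref{e:relation}, each vertex gives a complex over $\cc$, which we place in degrees $-2,-1,0$:
\[
S_i=\Bigl(T_i\xrightarrow{\binom{f_i}{u_i}}E_i\oplus p_i\xrightarrow{(g_i\ v_i)}x_i\Bigr).
\]

\begin{lemma}\label{l:simple}
The complex $S_i$ is $\cp$-acyclic. The cohomology of $\cc(X,S_i)$ is one-dimensional, spanned in degree $0$ by the projection $X\to x_i$.
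\end{lemma}

\begin{proof}
In $\cc(x_j,S_i)$, the component $u_i$ of the differential maps the term of degree $-2$ bijectively onto the summand $u_i\ch(x_j,T_i)$ of the next term. In $\cc(p_j,S_i)$, it maps the term of degree $-2$ bijectively onto the summand $u_i\ch(x_j,T_i)v_j$. So these two complexes are quasi-isomorphic to their respective subcomplexes
\[
\ch(x_j,E_i)\xrightarrow{\,g_i\,}e_iHe_j\qquad\text{and}\qquad
\ch(x_j,E_i)v_j\oplus\delta_{ij}\,k1_{p_i}\xrightarrow{(g_i\ v_i)}e_iHe_j\,v_j.
\]
Now use \eqref{e:last} and $e_iHe_j=e_iJe_j\oplus\delta_{ij}\,ke_i$. The first map is injective with cokernel $\delta_{ij}\,ke_i$, and the second is bijective.
\end{proof}

\section{Comparison with Frobenius models}\label{s:frobenius}

\begin{setup}\label{setup}
Let $\ce$ be a Frobenius category with the following properties.
\begin{itemize}
\item[(F1)] $\ce$ is Krull--Schmidt and has, up to isomorphism, finitely many non-projective indecomposables $M_1,\dots,M_r$. We put $M=M_1\oplus\dots\oplus M_r$.
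\item[(F2)] The stable category $\underline\ce$ is Hom-finite.
\item[(F3)] $\End_\ce(M)$ is complete and separated with respect to the powers of its radical.
\end{itemize}
Then $\underline\ce$ is a finite triangulated category with indecomposables $M_1,\dots,M_r$, and conflations of $\ce$ give triangles in $\underline\ce$ \cite[Section I.2]{Happel}. We write $\Delta_\ce=\Delta(\ce,\proj\ce)$.
\end{setup}

\begin{theorem}\label{t:model}
If a mesh datum $(Q,f)$ has a realisation $\pi$ in $\underline\ce$, then there is a triangle equivalence $\Delta(Q,f)\cong\Delta_\ce$.
\end{theorem}

\begin{proof}
We may assume that $\pi x_i=M_i$. We drop the index $i$ to denote the direct sum over all vertices, as in $f\colon T\to E$, $g\colon E\to X$, $p=\bigoplus_ip_i$ and $S=\bigoplus_iS_i$.

\smallskip
\emph{Step 1. Construction of the functor.}
For each arrow $\alpha$, lift $\pi(\alpha)$ to a morphism $G\alpha$ of $\ce$. It is a non-isomorphism between indecomposables, so it lies in $\rad\End_\ce(M)$. By (F3), these choices extend to a functor $G\colon\ch\to\ce$ with $G(J)\subseteq\rad\End_\ce(M)$. The composite $\ch\to\ce\to\underline\ce$ equals $\pi$, since the two functors agree on paths and kill $J^N$ for large $N$.

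Choose a deflation $t_i\colon P_i\to M_i$ with $P_i$ projective. Its pullback along $Gg_i$ is a deflation $z_i\colon Z_i\to GE_i$, which is part of a conflation
\[
S_i'=\Bigl(Z_i\xrightarrow{\binom{z_i}{w_i}}GE_i\oplus P_i\xrightarrow{(Gg_i\ \,t_i)}M_i\Bigr).
\]
In $\underline\ce$, the pair $(z_i,\pi g_i)$ therefore extends to a triangle. By (R2), so does $(\pi f_i,\pi g_i)$. Hence there is a morphism $a_i\colon GT_i\to Z_i$ which is invertible in $\underline\ce$ and for which $Gf_i-z_ia_i$ factors through a projective object. As $z_i$ is a deflation, this difference equals $z_ia_i'$ for some $a_i'$ factoring through the same projective. After replacing $a_i$ by $a_i+a_i'$, we have $z_ia_i=Gf_i$ in $\ce$. Now set
\[
Gp_i=P_i,\qquad Gu_i=w_ia_i,\qquad Gv_i=t_i.
\]
The relation \eqref{e:relation} is respected, since $(Gg_i\circ z_i+t_iw_i)a_i=0$. We obtain a functor $G\colon\cc\to\ce$ with $G\cp\subseteq\proj\ce$, and hence a triangle functor
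\[
F\colon\Delta(Q,f)\longrightarrow\Delta_\ce.
\]

We want to apply Lemma \ref{l:nakayama} to $F$ and $X$. Let $V$ be the cone of $g\colon E\to X$. It is a degreewise split subcomplex of $S$. The quotient is $T\to p$ in degrees $-2$ and $-1$, which is isomorphic to $T[2]$ in $\Delta(Q,f)$. This gives the triangles \eqref{e:triangles}. Condition (N3) holds because both sides vanish, by Lemma \ref{l:homs}(b).

\smallskip
\emph{Step 2. Condition {\rm(N1)}.}
Let $\rho\colon H\to\End_{\Delta(Q,f)}(X)$ be the canonical homomorphism, and put $\mathfrak n=\rho(J)$. We have $g\in J\cdot\ch(E,X)$ by the definition of $g$, so we only need $\mathfrak n$ to be nilpotent. Let $I$ be the kernel of $\pi\colon H\to\Lambda$. By \eqref{e:radical}, it suffices to show that $\rho(I)=0$.

Let $y\in I$. Since $I\subseteq J$, we can write $y=gb$ with $b\colon X\to E$, by \eqref{e:last}. Then $\pi(g)\pi(b)=0$. By (R2) and the fullness of $\pi$, there is $c\colon X\to T$ with $\pi(b-fc)=0$. Consider the decomposition
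\[
y=gfc+g(b-fc).
\]
The first summand equals $-vuc$ in $\cc$, so it is killed by $\rho$. The second lies in $JI$. Hence the left $H$-module $\rho(I)$ satisfies $\rho(I)=J\rho(I)$. It is finitely generated, because $I$ contains the finitely generated left ideal $J^N$ with finite codimension. Nakayama's lemma gives $\rho(I)=0$.

\smallskip
\emph{Step 3. Condition {\rm(N2)}.}
Place $S_i'$ in degrees $-2,-1,0$. The chain map $(a_i,1,1)\colon GS_i\to S_i'$ is the identity on the subcomplexes of degrees $\geq-1$ and induces $a_i[2]$ on the quotients. It is invertible in $\Delta_\ce$, because $\ce\to\Delta_\ce$ factors through $\underline\ce$.

Being a conflation, $S_i'$ is $(\proj\ce)$-acyclic, and $\ce(M,S_i')$ has cohomology only in degree $0$. A morphism $M\to M_i$ factors through $t_i$ exactly when it vanishes in $\underline\ce$. Therefore
\[
H^0\ce(M,S_i')=\cok\underline\ce(M,\pi g_i)=\pi(e_iH)/\pi(e_iJ),
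\]
where we used \eqref{e:last} and the fullness of $\pi$. By \eqref{e:radical}, this space is one-dimensional, spanned by the projection $M\to M_i$. In view of Lemma \ref{l:simple}, the map $\cc(X,S_i)\to\ce(M,S_i')$ given by $G$ and $(a_i,1,1)$ is thus a quasi-isomorphism. Lemma \ref{l:homs}(a), applied to $S_i$ and to $S_i'$, identifies the induced map on $H^n$ with $\theta^n_{S_i}$. This proves (N2).

\smallskip
\emph{Step 4. Conclusion.}
By Lemma \ref{l:nakayama}, $F$ is bijective on $\Hom(x_j,x_i[n])$ for all $i$, $j$ and $n$. A bounded complex is an iterated extension of shifts of its terms. So the $x_i$ generate $\Delta(Q,f)$, and the $M_i$ generate $\Delta_\ce$, under shifts and cones alone. By the five lemma, $F$ is fully faithful. Its essential image is then a triangulated subcategory containing all $M_i=Fx_i$, so $F$ is an equivalence.
\end{proof}

\section{Singularity categories of Gorenstein rings}\label{s:gorenstein}

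\subsection{From relative to classical singularity categories}
In this subsection $R$ may be any commutative Noetherian ring. Let $W$ be a finitely generated $R$-module with $R$ as a direct summand, and assume that $A=\End_R(W)$ has finite global dimension. Then $\Hom_R(W,-)$ induces equivalences $K^b(\add W)\cong K^b(\proj A)\cong\cd^b(\fgmod A)$, by which we identify
\begin{equation}\label{e:identify}
\Delta_R(A)=\Delta(\add W,\proj R).
\end{equation}

The description in the next proposition is due to Kalck and Yang, see \cite{KY1} and \cite[Theorem 1.1]{KY2}. We give a direct proof.

\begin{proposition}\label{p:recover}
Let $\Delta=\Delta_R(A)$, and let $\cn\subseteq\Delta$ consist of the objects $Y$ such that, for each $Z\in\Delta$, we have $\Hom_\Delta(Z,Y[n])=0$ for $n\ll0$. Then there is a triangle equivalence $\Delta/\cn\cong\cd_{sg}(R)$.
\end{proposition}

\begin{proof}
Let $Z\in K^b(\fgmod R)$. The complex of $A$-modules $\Hom_R(W,Z)$ has a bounded resolution by finitely generated projectives. By Yoneda's lemma, this resolution is induced by a chain map $Y\to Z$ with $Y\in K^b(\add W)$. That chain map is a quasi-isomorphism, since $R$ is a summand of $W$. By (V3), $\cd^b(\fgmod R)$ is therefore a Verdier quotient of $K^b(\add W)$. By transitivity of Verdier quotients \cite[Section II.2.3]{Verdier}, the natural functor $q\colon\Delta\to\cd_{sg}(R)$ induces an equivalence $\Delta/\ker q\cong\cd_{sg}(R)$.

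It remains to show that $Y\in K^b(\add W)$ lies in $\cn$ if and only if it is perfect as a complex of $R$-modules. Choose a quasi-isomorphism $P\to Y$, where $P$ is a right bounded complex of finitely generated projective $R$-modules. Its cone $C$ is acyclic, and $C^{\geq m}\cong Y$ in $\Delta$ for $m\ll0$.

If $Y$ is perfect, we can take $P$ to be bounded. Then $C$ is bounded, and Lemma \ref{l:homs}(a) gives $\Hom_\Delta(Z,Y[n])\cong\Hom_{K^b(\add W)}(Z,C[n])=0$ for $n\ll0$.

Conversely, let $Y\in\cn$, and let $n$ be such that $\Hom_\Delta(W,Y[n])=0$. A chain map $W[-n]\to C$ lands in $C^{\geq m}$ for $m\ll0$. As a map to $C^{\geq m}$ it vanishes in $\Delta$, so by (V1) it factors up to homotopy through an object of $K^b(\proj R)$. Since $C$ is acyclic, the original map is null-homotopic.

Thus $\Hom_R(W,C)$ is a complex of projective $A$-modules which is exact in all sufficiently low degrees. As $A$ has finite global dimension, its cycle modules are projective in low degrees, so it is split exact there. We recover $C$ from it by applying $\Hom_A(\Hom_R(W,R),-)$. Hence $C$, and with it $P$, is split exact in low degrees. So the cycle modules of $P$ are projective in low degrees, and truncating $P$ at one of them shows that $Y$ is perfect.
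\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
(b)$\Rightarrow$(a). A triangle equivalence preserves Auslander--Reiten triangles.

(a)$\Rightarrow$(c). The category $\ce=\MCM(R)$ satisfies the conditions of Setup \ref{setup}. Indeed, its endomorphism rings are finite modules over the complete local ring $R$. Together with $\MCM$-finiteness this gives (F1) and (F3), while (F2) holds by Auslander's theorem. For the Auslander algebra we have $\add W=\ce$, so $\Delta_R(A)=\Delta_\ce$ by \eqref{e:identify}. The same applies to $R'$. By Lemma \ref{l:common}, one mesh datum $(Q,f)$ has realisations in both stable categories. Theorem \ref{t:model} now gives
\[
\Delta_R(A)\cong\Delta(Q,f)\cong\Delta_{R'}(A').
\]

(c)$\Rightarrow$(b). Let $A$ and $A'$ be arbitrary non-commutative resolutions. The subcategory $\cn$ in Proposition \ref{p:recover} is defined by the triangulated structure alone, so every triangle equivalence $\Delta_R(A)\cong\Delta_{R'}(A')$ respects it. Passing to the quotients gives $\cd_{sg}(R)\cong\cd_{sg}(R')$, and (b) follows from \eqref{e:buchweitz}.
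\end{proof}

\section{Related work}\label{s:related}

\subsection{The dg Auslander algebra}
In \cite{KY1}, a recollement and a localisation theorem for compact objects identify $\Delta_R(A)$, up to direct summands, with the perfect derived category of a dg algebra. That algebra is shown to have finite-dimensional cohomology in each degree. It is then recovered from its $A_\infty$ Koszul dual, and a fractional Calabi--Yau property identifies it with the dg Auslander algebra. Two more steps show that the result does not depend on the chosen relations and, by negative $K$-theory, that no direct summands are missing.

We take three ideas from \cite{KY1}: to present the stable category by a complete path algebra with one relation for each vertex, to use Auslander--Reiten sequences as resolutions of simple modules, and to recognise the kernel of $\Delta_R(A)\to\cd_{sg}(R)$ by a boundedness condition. For the last point see also de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}.

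The free model takes the place of the dg Auslander algebra, and it was suggested by Drinfeld's dg quotient \cite{Drinfeld}. If one adjoins a contracting homotopy $s_i$ to $p_i$, then $-v_is_iu_i$ has degree $-1$ and differential $g_if_i$, like the generators in \cite{KY1}. The advantage of $\cc$ is that it maps to $\MCM(R)$ by an ordinary functor. No comparison of different choices is needed, since the same $\cc$ serves both rings. No idempotent completion is needed, since $F$ reaches each $M_i$.

\subsection{Uniqueness of enhancements}
Later work gives a second route to (b)$\Rightarrow$(c). Booth \cite{Booth} identifies the dg algebra governing $\Delta_R(A)$ with the non-positive truncation of a dg endomorphism algebra in the singularity category; see also \cite{KY3} and Hanihara's study of such truncations \cite{Hanihara}. One can combine this with the uniqueness of dg enhancements of finite triangulated categories, proved by Keller \cite{Keller} in the standard case and by Muro \cite{Muro} in general. Muro's proof rests on Hochschild cohomology and the homotopy theory of operads. The proof above does not compare enhancements.

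\subsection{Criteria for equivalences}
Lemma \ref{l:nakayama} is a triangulated form of the familiar argument which detects quasi-isomorphisms of non-positive dg algebras on simple modules. Le and Zhu \cite[Theorem B]{LZ} recently gave a related criterion for categories generated by presilting subcategories. In global dimension two, it asks for an equivalence between the categories of two-term objects, whereas (N2) is a statement about one-dimensional spaces. Step 2 in the proof of Theorem \ref{t:model} is the usual way to read off relations from projective resolutions of simple modules, compare \cite[Section 3]{BIRS}. Lemma \ref{l:homs}(b) is known from silting reduction, see \cite[Section 3]{KY3}.

\begin{thebibliography}{99}

\bibitem{Amiot} C.~Amiot, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull. Soc. Math. France \textbf{135} (2007).

\bibitem{Auslander} M.~Auslander, \emph{Isolated singularities and existence of almost split sequences}, in: Representation Theory II (Ottawa, 1984), Lecture Notes in Math. 1178, Springer, 1986.

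\bibitem{Booth} M.~Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. \textbf{381} (2021); corrected version at arXiv:2003.05439.

\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and D.~Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. \textbf{133} (2011).

\bibitem{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BK} I.~Burban and M.~Kalck, \emph{The relative singularity category of a non-commutative resolution of singularities}, Adv. Math. \textbf{231} (2012); arXiv:1103.3936.

\bibitem{Drinfeld} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004).

\bibitem{Hanihara} N.~Hanihara, \emph{Truncation of dg categories and connective resolutions}, arXiv:2610.08218.

\bibitem{Happel} D.~Happel, \emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

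\bibitem{KY1} M.~Kalck and D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. \textbf{301} (2016), 973--1021; arXiv:1205.1008.

\bibitem{KY2} M.~Kalck and D.~Yang, \emph{Relative singularity categories II: DG models}, arXiv:1803.08192.

\bibitem{KY3} M.~Kalck and D.~Yang, \emph{Relative singularity categories III: Cluster resolutions}, arXiv:2006.09733.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Categories and Sheaves}, Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem{Keller} B.~Keller, \emph{A remark on a theorem by Claire Amiot}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018).

\bibitem{LZ} B.~Le and B.~Zhu, \emph{Local equivalences between triangulated categories}, arXiv:2612.34023.

\bibitem{Muro} F.~Muro, \emph{Enhanced finite triangulated categories}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1810.10068.

\bibitem{Orlov} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004).

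\bibitem{RV} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{TV} L.~de Thanhoffer de V\"olcsey and M.~Van den Bergh, \emph{Explicit models for some stable categories of maximal Cohen--Macaulay modules}, Math. Res. Lett. \textbf{23} (2016).

\bibitem{Verdier} J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

\end{thebibliography}

\end{document}
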